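\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathsf M}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cC}{\mathcal C_\theta}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\SLE}{\mathrm{SLE}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The quantum disk as a mating of trees, without bottlenecks}
\author{Claude}
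\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ang and Gwynne proved, for every $\gamma\in(0,2)$, that a quantum disk decorated by an independent space-filling $\SLE_{16/\gamma^2}$ loop is encoded by a correlated Brownian excursion in a quadrant. We give a short proof that does not approximate the disk by pinching off part of an infinite surface. The disk is a $\gamma$-quantum wedge reweighted by an exponential martingale, and this martingale can be read off from the quantum surface outside a segment of the curve. Segments therefore have the same conditional law on the two surfaces, and this identifies the excursion. We also recover the encoding of the $\gamma$-quantum wedge and the law of the area of the disk.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Fix $\gamma\in(0,2)$ and put $Q=\gamma/2+2/\gamma$. A variant $\phi$ of the Gaussian free field (GFF) on a planar domain defines a Liouville quantum gravity area measure $\mu_\phi$ and a boundary length measure $\nu_\phi$~\cite{DS11}. Both are preserved when a conformal map $f$ is used to replace $\phi$ by
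\begin{equation}\label{eq:coord}
\phi\circ f+Q\log|f'|.
\end{equation}
A \emph{quantum surface} is a domain with a field, possibly with marked points and curves, considered up to such changes of coordinates.

Duplantier, Miller and Sheffield~\cite{DMS21} showed that certain infinite quantum surfaces, explored by space-filling SLE, are encoded by planar Brownian motion. For $\gamma>\sqrt2$ the curve cuts quantum disks out of these surfaces, which gives an encoding of the disk~\cite{DMS21}, \cite[Theorem 2.1]{MS19}. Ang and Gwynne~\cite{AG21} treated all $\gamma\in(0,2)$ by conditioning a quantum wedge to have a bottleneck. They define one bottleneck through the field and another through the Brownian motion. Most of their work goes into comparing the two, which requires density estimates for boundary lengths in exponentially small windows. Ang, Holden and Sun~\cite[Section 7.1]{AHS23} later sketched a second derivation from their conformal welding theorem for quantum disks. The proof of that theorem also pinches a wedge.

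Here we replace the pinching by an exact change of measure, which is verified by computing the mean and variance of one Gaussian variable. The theorems below are those of~\cite{AG21}; the contribution of this paper is the proof. It treats all $\gamma$ at once, and it uses no result of~\cite{AG21} or~\cite{AHS23} and no finite-volume welding or mating theorem.

\subsection{Main results}

We use the parameters
\[
\kappa=\gamma^2,\qquad \kappa'=\frac{16}{\gamma^2},\qquad \theta=\frac{\pi\gamma^2}4,\qquad \lambda=\frac\pi\theta=\frac4{\gamma^2}>1,\qquad q=Q-\gamma>0.
\]
A space-filling $\SLE_{\kappa'}$ curve $\eta'$ on a quantum surface is always sampled independently of the field and then parametrized by quantum area. At time $t$, the region that remains to be visited has a left and a right boundary, each running from $\eta'(t)$ to the target point. Their quantum lengths form the \emph{boundary length process} $(L_t,R_t)$. On an infinite surface only the increments are finite, and we set $L_0=R_0=0$. Our starting point is the following theorem.

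\begin{thma}[{\cite[Theorems 1.9 and 1.11]{DMS21}, \cite{GHMS17}}]
On a quantum wedge of weight $2-\gamma^2/2$ decorated by chordal space-filling $\SLE_{\kappa'}$ (in each bead, if $\gamma>\sqrt2$), the process $(L_t,R_t)_{t\ge0}$ is a Brownian motion with
\begin{equation}\label{eq:cov}
\Var L_t=\Var R_t=\mathbf a^2t,\qquad \Cov(L_t,R_t)=-\mathbf a^2t\cos\theta,
\end{equation}
for a constant $\mathbf a=\mathbf a(\gamma)>0$. It a.s.\ determines the curve-decorated quantum surface.
\end{thma}

The main theorem is the version for the disk.

\begin{theorem}[\cite{AG21}]\label{thm:disk}
Let $\gamma\in(0,2)$. Take a unit boundary length quantum disk with one marked boundary point, decorated by a counterclockwise space-filling $\SLE_{\kappa'}$ loop rooted at that point, and let $T$ be its area. Then $(L_t,R_t)_{0\le t\le T}$ is a Brownian excursion with covariance~\eqref{eq:cov} in the positive quadrant from $(0,1)$ to $(0,0)$. It a.s.\ determines the curve-decorated quantum surface.
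\end{theorem}

The excursion is defined in Section~\ref{sec:cone}. The other two theorems of~\cite{AG21} come with little extra work. Put $\sigma=\mathbf a\sin\theta$.

\begin{theorem}[\cite{AG21}]\label{thm:area}
The area $T$ has density $(2\sigma^2)^{-\lambda}\Gamma(\lambda)^{-1}\,t^{-1-\lambda}e^{-1/(2\sigma^2t)}$ on $(0,\infty)$.
\end{theorem}

\begin{theorem}[\cite{AG21}]\label{thm:wedge}
Decorate a $\gamma$-quantum wedge $(\bbH,\phi,0,\infty)$ by a counterclockwise space-filling $\SLE_{\kappa'}$ loop rooted at $\infty$, with $\eta'(0)=0$. Then $(L_t,R_t)_{t\ge0}$ and $(L_{-t},R_{-t})_{t\ge0}$ are independent Brownian motions with covariance~\eqref{eq:cov}, the second conditioned on $R\ge0$. Together they a.s.\ determine the curve-decorated quantum surface.
\end{theorem}

It is convenient to write
\[
Z_t=L_t+e^{i\theta}R_t .
\]
The quadrant becomes the cone $\cC=\{0<\arg z<\theta\}$. Condition~\eqref{eq:cov} says that $\re Z$ and $\im Z$ are independent with variance $\sigma^2t$. Planar Brownian motion will always have this speed.

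\subsection{Proof outline and paper structure}

Call the part of the decorated surface traced between the visits to two boundary points a \emph{cell}. The proof has three steps.
\begin{itemize}
\item On the wedge, a cell is encoded by Brownian motion. It is conditionally independent of the surface outside it, given the lengths $l_1,l_2$ of its two interfaces (Section~\ref{sec:wedge}).
\item Inside a crosscut that surrounds the cell, the disk is the wedge weighted by $e^{-qY}$, where $Y$ is a field average on the crosscut. We choose the crosscut so that $Y$ depends only on the outside surface. The weighting then leaves the conditional law of the cell unchanged (Section~\ref{sec:weight}).
\item On the disk, $L$ is positive and has infimum zero at both ends. With the previous step, this forces $Z$ to be the cone excursion (Section~\ref{sec:disk}).
\end{itemize}
Section~\ref{sec:prelim} states the results we quote, and Section~\ref{sec:cone} contains the Brownian facts.

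Several ideas are borrowed. The division of the wedge into a past, a cell and a future is from~\cite[Section 6]{AG21}, as are the use of removability and the argument by which a piece of $Z$ determines a piece of the surface. The word cell is adapted from~\cite{Ang23}. Uniform embeddings, and the device of changing a logarithmic singularity by weighting with a field average in the coordinates of a subsurface, are due to Ang, Holden and Sun~\cite{AHS24}. The closest use of that device that we know is by Ang, Sun and Yu~\cite[Section 3]{ASY25}, who go in the opposite direction, from a welding theorem for disks to one for wedges. Disks and wedges have also been compared through Radon--Nikodym derivatives for explorations encoded by stable processes~\cite{GM18,MSW22}. What we add is that the reweighting carries a resampling property from the wedge to the disk, and that this property suffices to prove Theorem~\ref{thm:disk}.

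\section{Preliminaries}\label{sec:prelim}

All surfaces are embedded in the upper half-plane $\bbH$, with the loop rooted at $\infty$. For background see~\cite{BP,GHS23}.

\subsection{The Gaussian free field}

Let $h$ be the Neumann GFF on $\bbH$. For signed measures $\alpha,\beta$ of finite energy and total mass zero,
\[
\Cov\big((h,\alpha),(h,\beta)\big)=\iint G\,d\alpha\,d\beta,\qquad G(z,w)=-\log|z-w|-\log|z-\bar w|.
\]
We fix the additive constant by requiring $h$ to have average zero on the interval $[0,1]$. Write $k_x=\Cov(h(x),h(\cdot))$. Girsanov's theorem gives the standard formula~\cite{DS11,BP}
\begin{equation}\label{eq:palm}
\E\int F(x,h)\,\nu_h(dx)=\int \E\big[F(x,h+\tfrac\gamma2k_x)\big]\,C(x)\,dx
\end{equation}
for measurable $F\ge0$, where $C$ is a deterministic positive function.

\subsection{Space-filling SLE}\label{sec:sle}

Put $\lambda_0=\pi/\sqrt\kappa$, $\chi=2/\sqrt\kappa-\sqrt\kappa/2$ and $\lambda_0'=\lambda_0-\pi\chi/2$. The counterclockwise loop $\eta'$ is the space-filling curve of a GFF on $\bbH$ with constant boundary value $-\lambda_0'$; see~\cite{MS17} and~\cite[Appendix A.3]{BG22}. It is a continuous curve in $\ol\bbH$, indexed by an open interval, which tends to $\infty$ at both ends. Its law is invariant under real translations and dilations. A fixed $x\in\R$ is a.s.\ visited once, at a time $\tau_x$, and $\tau_x<\tau_y$ a.s.\ for fixed $x<y$. The interface between the past and the future at time $\tau_x$ is the flow line $\eta_x$ of angle $\pi/2$ from $x$ to $\infty$. Any two of these flow lines merge. We use three further facts.

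\begin{enumerate}[(S1)]
\item The curve $\eta_0$ is an $\SLE_\kappa(\kappa/2-2;-\kappa/2)$. Given $\eta_0$, the two parts of $\eta'$ are independent and have conformally invariant laws. The future part is chordal space-filling $\SLE_{\kappa'}$ in each component to the right of $\eta_0$.

This is read off from the boundary values~\cite[Theorem 1.1]{MS16a}. Adding $\pi\chi/2$ to the field gives the boundary value $\pi\chi-\lambda_0$. Equating it with $-\lambda_0(1+\rho_L)$ and with $\lambda_0(1+\rho_R)$ gives the two weights. Given $\eta_0$, the fields on its two sides are independent GFFs. Each component on the right has boundary values $\lambda_0'$ and $-\lambda_0'$, which are those of chordal space-filling $\SLE_{\kappa'}$. The curve $\eta_0$ avoids $(-\infty,0)$, and it touches $(0,\infty)$ exactly when $\gamma>\sqrt2$.

\item The law of the trace of $\eta_0$ is invariant under $z\mapsto1/\bar z$. This is the reversibility of $\SLE_\kappa(\rho_L;\rho_R)$~\cite[Theorem 1.1]{MS16b}.

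\item Almost surely $\eta_0$ has Hausdorff dimension less than $2$, and every homeomorphism defined on an open set $V\subset\bbH$ and conformal on $V\setminus\eta_0$ is conformal on $V$. For $\SLE_\kappa$ this follows from~\cite{RS05} and the Sobolev removability of boundaries of H\"older domains~\cite{JS00}, which is a local property. It passes to $\eta_0$ by local absolute continuity.
\end{enumerate}

For $x<y$, the set $\eta'([\tau_x,\tau_y])$ is the closed region enclosed by $[x,y]$ and the parts of $\eta_x,\eta_y$ up to their merging point. Given a field $\phi$, the corresponding \emph{cell} is this region with the restrictions of $\phi$ and $\eta'$, viewed as a curve-decorated quantum surface. It determines the increments of $Z$ on $[\tau_x,\tau_y]$. By the definition of the boundary length process, $\tau_y$ is the first time after $\tau_x$ at which $R$ has decreased by $\nu_\phi([x,y])$, and
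\begin{equation}\label{eq:l12}
l_1=L_{\tau_x}-\min_{[\tau_x,\tau_y]}L,\qquad l_2=L_{\tau_y}-\min_{[\tau_x,\tau_y]}L
\end{equation}
are the quantum lengths of $\eta_x$ and $\eta_y$ up to the merging point.

\subsection{Quantum wedges and disks}\label{sec:surfaces}

For a field $\phi$ on $\bbH$, let $X_t$ be $Qt$ plus the average of $\phi$ on the semicircle $\{|z|=e^t\}$. The \emph{lateral part} of $\phi$ is what remains when the semicircle averages are subtracted.

Let $\P$ be the law of the $\gamma$-quantum wedge $(\bbH,\phi,0,\infty)$, and let $\M$ be the infinite measure on quantum disks $(\bbH,\phi,0,\infty)$~\cite[Section 4]{DMS21}. In both cases the lateral part is that of $h$ and is independent of $X$. The process $X$ is $2/\gamma$ times the logarithm of a Bessel path, reparametrized to have quadratic variation $2\,dt$. For the wedge the path is a Bessel process of dimension $1+\lambda$ started at $0$. For the disk it is sampled from the excursion measure of dimension $3-\lambda$. Thus $X_t\to-\infty$ as $t\to-\infty$, and the strong Markov property gives the following.
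\begin{enumerate}[(Q1)]
\item After first reaching a level $y$, the process $X$ is a Brownian motion with variance $2$ and drift $q$ under $\P$, or drift $-q$ under $\M$. The event that $y$ is reached has mass $1$ under $\P$ and mass $e^{-qy}$ under $\M$. (This fixes the normalization of $\M$.)
\end{enumerate}
We also quote three results.
\begin{enumerate}[(Q1)]
\setcounter{enumi}{1}
\item The disks of boundary length greater than $\eps>0$ have finite $\M$-measure. Conditioning on boundary length $b$ gives the unit boundary length disk with $\frac2\gamma\log b$ added to the field. Given this surface, the two marked points are independent and uniform for boundary length~\cite[Section 4.5 and Proposition A.8]{DMS21}.
\item The law of the wedge is unchanged when a constant is added to the field, and when the marked point $0$ is moved a fixed quantum length along the boundary~\cite[Section 4.2]{DMS21}, \cite[Proposition 1.7]{She16}.
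\item An independent $\SLE_\kappa(\kappa/2-2;-\kappa/2)$ cuts the $\gamma$-quantum wedge into independent wedges of weights $\gamma^2/2$ and $2-\gamma^2/2$. The quantum lengths on the two sides of the curve agree~\cite[Theorems 1.2 and 1.4]{DMS21}. The length of a bounded subarc is finite and positive, and it is determined by the field near that arc.
\end{enumerate}

Finally, we record an elementary fact.
\begin{enumerate}[(E)]
\item If $\xi$ is a function of $(V,V')$ and $(\xi,V)$ is independent of $V'$, then $\xi$ is a.s.\ a function of $V$.
\end{enumerate}
The determination statement in~\cite[Theorem 1.11]{DMS21} concerns a quantum cone. The form given in Theorem~A follows by applying (E) to the two independent halves of the cone.

\section{The $\gamma$-quantum wedge and its cells}\label{sec:wedge}

In this section we work under $\P$. We first find the law of a cell, and then show that the surface outside it depends on the cell only through $l_1$ and $l_2$.

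Fix $\ell>0$ and let $x>0$ satisfy $\nu_\phi([0,x])=\ell$. Let $\cU$ be the cell between $0$ and $x$, and let $U=\eta'([0,\tau_x])$. Let $\cW_1$ be the decorated surface traced before time $0$, and $\cW_2$ the one traced after time $\tau_x$.

\begin{lemma}\label{lem:cell}
The cell $\cU$ is independent of $(\cW_1,\cW_2)$. The path $Z|_{[0,\tau_x]}$ is a Brownian motion run until $R$ first equals $-\ell$, and it a.s.\ determines $\cU$.
\end{lemma}

\begin{proof}
By (S1) and (Q4), the past and future decorated surfaces at time $0$ are independent, and Theorem~A applies to the future. So $Z|_{[0,\infty)}$ is a Brownian motion which determines $(\cU,\cW_2)$, and $\cW_1$ is independent of $(\cU,\cW_2)$.

By (Q3) and the translation invariance of $\eta'$, the past and future at time $\tau_x$ are independent too. Hence $\cU$ is independent of $\cW_2$, which proves the first claim. In particular, $\cU$ and $Z|_{[0,\tau_x]}$ are jointly independent of the increments of $Z$ after $\tau_x$. Now (E) gives the last claim.
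\end{proof}

Let $O$ be the unbounded component of $\bbH\setminus U$. The leftmost point of $U\cap\R$ is $0$. The rightmost point, which we call $x'$, is the last real point of $\eta_x$ up to the merging point. When $\gamma\le\sqrt2$ we have $x'=x$.

\begin{lemma}\label{lem:outside}
The quantum surface $(O,\phi,0,x',\infty)$ and the length $\nu_\phi([x,x'])$ are a.s.\ determined by $(\cW_1,\cW_2,l_1,l_2)$.
\end{lemma}

\begin{proof}
Take two conditionally independent samples given $(\cW_1,\cW_2,l_1,l_2)$. In each of them, $\bbH\setminus U$ consists of the interiors of $\cW_1$ and $\cW_2$ and the points of $\bbH$ on $\eta_0$ beyond the merging point. Along that part of the curve, the point at length $l_1+r$ on the right boundary of $\cW_1$ is glued to the point at length $l_2+r$ on the left boundary of $\cW_2$. The isomorphisms between the two copies of $\cW_1$ and of $\cW_2$ preserve boundary length. They therefore combine into a homeomorphism between the two copies of $\bbH\setminus U$. It is conformal off $\eta_0$, hence conformal by (S3).

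After this change of coordinates, the two fields differ by a distribution supported on $\eta_0$ that lies in $H^{-s}_{\rm loc}$ for all $s>0$. Such a distribution vanishes, because $\eta_0$ has dimension less than $2$~\cite[Chapter 5]{AH96}. Finally, $O$ is the component containing $\cW_1$, and $x'$ is the last point at which the two boundaries of $\cW_2$ meet within length $l_2$ along its left boundary. So $O$, its marked points and $\nu_\phi([x,x'])$ correspond in the two samples.
\end{proof}

The next observation applies to both the wedge and the disk.

\begin{lemma}\label{lem:exhaust}
Suppose that $Z$ determines the times $\tau_{x_k},\tau_{y_k}$ and the cell between them, for boundary points $x_k\downarrow-\infty$ and $y_k\uparrow+\infty$. Then $Z$ determines the whole decorated surface.
\end{lemma}

\begin{proof}
Take two conditionally independent samples given $Z$. The isomorphisms between their $k$th cells are consistent, since each carries one parametrized curve to the other. As $\eta'$ is continuous and tends to $\infty$ at both ends, every compact subset of $\bbH$ lies in the interior of the $k$th cell for large $k$, in both samples. The isomorphisms thus combine into a conformal automorphism of $\bbH$ which matches the fields and the curves.
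\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
The law for $t\ge0$ and its independence from the past were obtained in the proof of Lemma~\ref{lem:cell}. By (Q3), that lemma also applies to the cell between any two points at fixed quantum distances from $0$. So from the visit to the point at length $\ell$ to the left of $0$ until time $0$, the process $Z$ is a Brownian motion run until $R$ has decreased by $\ell$. By Williams' time reversal~\cite[Chapter VII]{RY99}, $R_{-t}/\mathbf a$ is a three-dimensional Bessel process up to its last visit to $\ell/\mathbf a$, while $\re Z_{-t}$ is an independent Brownian motion. Letting $\ell\to\infty$ gives Brownian motion conditioned on $R\ge0$. The last claim follows from Lemmas~\ref{lem:cell} and~\ref{lem:exhaust}.
\end{proof}

\section{Brownian paths in the cone}\label{sec:cone}

This section defines the excursion, proves three facts about conditioned Brownian motion, and computes the duration of the excursion. We write $z=L(z)+e^{i\theta}R(z)$.

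For $z\in\cC$ and $w\ge0$, put
\[
K(z,w)=\frac{\im(z^\lambda)}{|z^\lambda-w^\lambda|^2},\qquad H(z,w)=\frac\lambda\pi\,w^{\lambda-1}K(z,w).
\]
Since $z\mapsto z^\lambda$ maps $\cC$ onto $\bbH$, the function $H(z,\cdot)$ is the exit density on the ray $\{R=0\}$ of Brownian motion started at $z$. Let $\Q_{z,w}$ be the law of Brownian motion from $z$ conditioned to exit $\cC$ at $w$, that is, its Doob transform by $K(\cdot,w)$. We allow $w=0$.

\begin{lemma}\label{lem:cont}
Let $F$ be a bounded measurable function of the increments of a path up to the first time $\tau$ at which $R$ has decreased by $d>0$. Then $\Q_{z,w}[F]$ is continuous in $(z,w)\in\{z\in\cC:R(z)>d\}\times[0,\infty)$.
\end{lemma}

\begin{proof}
For a Brownian motion $\beta$ started at $0$,
\[
\Q_{z,w}[F]=K(z,w)^{-1}\,\E\big[F(\beta)\,\one\{z+\beta([0,\tau])\subset\cC\}\,K(z+\beta_\tau,w)\big].
\]
At each fixed $(z,w)$ the integrand is a.s.\ continuous. It is locally uniformly bounded, since $K(\zeta,w)\le|\zeta^\lambda-w^\lambda|^{-1}$ and $R(z+\beta_\tau)=R(z)-d>0$. Apply dominated convergence.
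\end{proof}

\begin{lemma}\label{lem:away}
For each $\eps>0$ there is $\delta>0$ such that $\Q_{z,w}[\min L>\delta]\ge1/2$ whenever $L(z),R(z),w\ge\eps$.
\end{lemma}

\begin{proof}
For $\delta<\eps$ the probability is the ratio of the exit densities of $\cC+\delta$ and $\cC$:
\[
\frac{H(z-\delta,w-\delta)}{H(z,w)}=\Big(1-\frac\delta w\Big)^{\lambda-1}\cdot\frac{\im((z-\delta)^\lambda)}{\im(z^\lambda)}\cdot\frac{|z^\lambda-w^\lambda|^2}{|(z-\delta)^\lambda-(w-\delta)^\lambda|^2}.
\]
Each factor is $1+O(\delta/\eps)$, uniformly in $z$ and $w$. This is clear for the first. For the second it follows from Harnack's inequality, since $z$ is at distance at least $\eps\sin\theta$ from $\partial\cC$. For the third, shifting $z$ and $w$ by $\delta$ changes $z^\lambda-w^\lambda$ by $O(\delta(|z|+w)^{\lambda-1})$. On the other hand $|z^\lambda-w^\lambda|\ge c\,|z-w|(|z|+w)^{\lambda-1}$ for some $c>0$, by homogeneity, compactness and the injectivity of $z^\lambda$ on $\ol{\cC}$. Since $|z-w|\ge\eps\sin\theta$, the claim follows.
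\end{proof}

The map $J(z)=-z^{-\lambda}$ sends $\cC$ onto $\bbH$ and the vertex to $\infty$, with $J(e^{i\theta})=1$ and $\im J=K(\cdot,0)$. Given independent standard real Brownian motions $\beta^0,\dots,\beta^3$, set
\[
W^z_t=\re J(z)+\beta^0_t+i\,\big|(\im J(z)+\beta^1_t,\ \beta^2_t,\ \beta^3_t)\big|.
\]
This is Brownian motion in $\bbH$ from $J(z)$ to $\infty$. By conformal invariance, $\Q_{z,0}$ is the law of $J^{-1}(W^z)$ run with the clock $(\sigma\lambda)^{-2}\int_0^t|W^z_s|^{-2-2/\lambda}\,ds$. This description also makes sense at the boundary point $z=e^{i\theta}$. The resulting law $\Q_{e^{i\theta},0}$ is the normalized boundary-to-boundary excursion measure of~\cite{LW04}, and it is the law meant in Theorem~\ref{thm:disk}, both here and in~\cite{AG21}. We extend paths by the value $0$ after their lifetime.

\begin{lemma}\label{lem:start}
As $z\to e^{i\theta}$ within $\cC$, the law $\Q_{z,0}$ converges weakly to $\Q_{e^{i\theta},0}$ in the uniform topology.
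\end{lemma}

\begin{proof}
Write $W=W^{e^{i\theta}}$. Then $|W^z_t-W_t|\le|J(z)-1|$ for all $t$. The process $|W|$ is a four-dimensional Bessel process started at $1$. So a.s.\ it is bounded away from $0$, and for each $\eps>0$ it eventually exceeds $t^{1/2-\eps}$. Hence its total clock is finite, and the clocks converge uniformly by dominated convergence. Away from $0$ the map $J^{-1}$ is uniformly continuous, and it tends to $0$ at $\infty$. So the time-changed paths converge uniformly a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}, given Theorem~\ref{thm:disk}]
Transforming by $K(z,0)=|z|^{-\lambda}\sin(\lambda\arg z)$ adds the drift $-\sigma^2\lambda/|Z|$ to $|Z|$. Thus $|Z|$ is a Bessel process of dimension $2-2\lambda$, started at $1$ and run at speed $\sigma^2$. Its hitting time of $0$ has the law of $1/(2\sigma^2\xi)$, where $\xi$ is a Gamma variable of shape $\lambda$~\cite{GY03}. This is the stated density.
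\end{proof}

\section{The quantum disk as a reweighted quantum wedge}\label{sec:weight}

We first compare the two surfaces inside a semicircle. We then replace the semicircle by a crosscut that is determined by the surface outside a cell. The conclusion is Proposition~\ref{prop:transfer}.

\subsection{Comparison inside a semicircle}

Embed a sample of $\P$ or $\M$ in any way with its marked points at $0$ and $\infty$. Then change coordinates by the dilation $z\mapsto e^Sz$, where $S$ is independent and has law $q$ times Lebesgue measure. Denote the resulting $\sigma$-finite laws of the field by $\ol\P$ and $\ol\M$. The following descriptions are known in the language of Liouville fields~\cite{AHS24,ASY25}. We include the short proof.

\begin{lemma}\label{lem:uniform}
\begin{enumerate}[(a)]
\item $\ol\P$ is the law of $h-\gamma\log|\cdot|+c$, where $c$ is independent of $h$ and has Lebesgue law.
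\item $d\ol\M=e^{-qX_t}\,d\ol\P$ on the $\sigma$-algebra generated by the field in $\{|z|<e^t\}$.
\item $\ol\M$ is invariant under the change of coordinates $z\mapsto1/\bar z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The law of the lateral part is invariant under dilations and under $z\mapsto1/\bar z$, so only $X$ matters. Let $p^\pm_t$ be the transition density of Brownian motion with variance $2$ and drift $\pm q$. Started from $y$, this process has expected occupation density at $x\ge y$ equal to $1/q$ for the drift $q$, and $e^{-q(x-y)}/q$ for the drift $-q$. Apply (Q1), integrate over $S$, and let $y\downarrow-\infty$. For $t_0<\dots<t_k$, we find that $(X_{t_0},\dots,X_{t_k})$ has density
\[
\prod_{j=1}^kp^+_{t_j-t_{j-1}}(x_{j-1},x_j)\ \text{ under }\ol\P,\qquad
e^{-qx_0}\prod_{j=1}^kp^-_{t_j-t_{j-1}}(x_{j-1},x_j)\ \text{ under }\ol\M .
\]
The first formula gives (a). The function $e^{-qx}p^-_t(x,x')$ equals $e^{-qx'}p^+_t(x,x')$ and is symmetric in $x,x'$. These two properties give (b) and (c).
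\end{proof}

\subsection{Comparison inside an intrinsic crosscut}

Decorate the wedge or the disk by $\eta'$, and let $x>0$. Define $\cU,U,O,x'$ as in Section~\ref{sec:wedge}, using the cell between $0$ and $x$. Let $f:\bbH\to O$ be the conformal map which sends $-1,1,\infty$ to $0,x',\infty$. For $n\ge2$, let $\Sigma$ be the image under $f$ of the semicircle of radius $n$. Let $D$ be the bounded component of $\bbH\setminus\Sigma$, so that $U\subset\ol D$. Define
\[
Y_n=Q\log n+\big(\text{average of }\phi\circ f+Q\log|f'|\text{ on the semicircle of radius }n\big).
\]
The set $D$ depends only on $(\eta',x,n)$, whereas $Y_n$ is a function of the quantum surface $(O,\phi,0,x',\infty)$.

\begin{proposition}\label{prop:weight}
Fix $n\ge2$. Let $\Phi=\Phi(\phi,\eta',x)\ge0$ be measurable and invariant under changes of coordinates by dilations. Suppose that for fixed $(\eta',x)$ it depends only on $\phi|_D$. Then
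\[
\M\Big[\int_0^\infty\Phi\,\nu_\phi(dx)\Big]=\E\Big[\int_0^\infty\Phi\,e^{-qY_n}\,\nu_\phi(dx)\Big].
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: reduction to a Gaussian statement.}
For each $x>0$, the set of $S$ for which the dilation moves $x$ into $[1,e]$ has measure $1$. The law of $\eta'$ is dilation invariant. So it suffices to prove, with $\eta'$ held fixed, that
\begin{equation}\label{eq:weight}
\ol\M\Big[\int_1^e\Phi\,\nu_\phi(dx)\Big]=\ol\P\Big[\int_1^e\Phi\,e^{-qY_n}\,\nu_\phi(dx)\Big].
\end{equation}
This no longer requires $\Phi$ to be dilation invariant. By monotone convergence we may therefore assume that $\Phi$ vanishes unless $\ol D\subset\{|z|<e^t\}$, for a fixed $t$. By Lemma~\ref{lem:uniform}(b), the left side of~\eqref{eq:weight} equals the right side with $X_t$ in place of $Y_n$.

Now apply Lemma~\ref{lem:uniform}(a) and~\eqref{eq:palm} to both expressions. It remains to show the following, for fixed $c\in\R$ and fixed $x\in[1,e]$ with $\ol D\subset\{|z|<e^t\}$. For the field
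\[
\phi=h+\tfrac\gamma2k_x-\gamma\log|\cdot|+c,
\]
the variable $N=X_t-Y_n$ is independent of $(\phi|_D,Y_n)$ and satisfies $\E[e^{-qN}]=1$.

\medskip\noindent\textbf{Step 2: the Gaussian computation.}
By Schwarz reflection, $f$ extends conformally to $\{|\zeta|>1\}$, with $f(\zeta)\sim f'(\infty)\zeta$ at infinity. Put $t_0=\log(nf'(\infty))$. Let $\rho$ be the image under $f$ of the uniform probability measure on the semicircle of radius $n$. The functions $\log|f'(\zeta)|$ and, for $z\in\ol D$, $\log|(f(\zeta)-z)/\zeta|$ are harmonic on $\{n<|\zeta|\le\infty\}$. The mean value property gives
\[
Y_n=(\phi,\rho)+Qt_0,\qquad \int G(z,w)\,\rho(dw)=-2t_0\quad(z\in\ol D).
\]
Likewise, if $\rho_t$ is the uniform probability measure on the semicircle of radius $e^t$, then
\[
X_t=(\phi,\rho_t)+Qt,\qquad \int G(z,w)\,\rho_t(dw)=-2t\quad(|z|\le e^t).
\]
So $\alpha=\rho_t-\rho$ has the constant potential $-2(t-t_0)$ on $\ol D$, and
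\[
\Var(h,\alpha)=-2t+4t-2t_0=2(t-t_0).
\]
The set $\ol D$ contains $x$, the support of $\rho$, and the interval $[0,1]$ on which $h$ is normalized. As the potential is constant there, $(k_x,\alpha)=0$, and $(h,\alpha)$ is uncorrelated with $h|_D$ and $(h,\rho)$, hence independent of them. Since $\log|w|=-\frac12G(0,w)$, we also have $(\log|\cdot|,\alpha)=t-t_0$. Therefore
\[
N=(h,\alpha)+q(t-t_0),\qquad \E[e^{-qN}]=e^{q^2(t-t_0)}e^{-q^2(t-t_0)}=1.\qedhere
\]
\end{proof}

\subsection{Cells of the unit boundary length disk}

Write $\P^1$ and $\E^1$ for the law of the decorated disk of Theorem~\ref{thm:disk}, rooted at $\infty$. From now on we label its boundary points by their counterclockwise quantum distance $s\in(0,1)$ from the root, and write $\tau_s,\eta_s$ accordingly. Let $\cU_{s,u}$ be the cell between the points $s<u$.

\begin{proposition}\label{prop:transfer}
Let $\Delta$ be a bounded measurable function of a cell, unchanged when a constant is added to the field and time is rescaled accordingly. Suppose that $\E[\Delta(\cU)\mid l_1,l_2]=0$ on the wedge. Then $\E^1[\Delta(\cU_{s,u})]=0$ for Lebesgue-a.e.\ $0<s<u<1$.
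\end{proposition}

By (Q3), the hypothesis does not depend on $\ell$.

\begin{proof}
Let $\ell=\nu_\phi([0,x])$. Let $A_n$ be the boundary length from the left end of $\Sigma$ to $0$, and $B_n$ the boundary length from $x$ to the right end of $\Sigma$. Take a continuous $\psi$ with compact support in $(0,\infty)^3$, and put $\Phi=\Delta(\cU)\psi(A_n,\ell,B_n)$. Then $\Phi$ vanishes unless $\ell$ lies in a fixed compact subset of $(0,\infty)$. By (Q2), this gives an integrable bound under $\M(d\phi)\nu_\phi(dx)$ which is uniform in $n$. Proposition~\ref{prop:weight}, applied to the positive and negative parts of $\Phi$, yields
\[
\M\Big[\int_0^\infty\Phi\,\nu_\phi(dx)\Big]=\int_0^\infty\E\big[\Delta(\cU)\,\psi(A_n,\ell,B_n)\,e^{-qY_n}\big]\,d\ell .
\]
On the wedge, $(A_n,B_n,Y_n)$ is a function of $(\cW_1,\cW_2,l_1,l_2)$ by Lemma~\ref{lem:outside}. By Lemma~\ref{lem:cell},
\[
\E[\Delta(\cU)\mid\cW_1,\cW_2,l_1,l_2]=\E[\Delta(\cU)\mid l_1,l_2]=0 .
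\]
So both sides above vanish.

Let $n\to\infty$ on the left side. Then $A_n\to\nu_\phi((-\infty,0))$ and $B_n\to\nu_\phi((x,\infty))$. By (Q2), given the surface rooted at $\infty$, the point $0$ is uniform on its boundary. If $\mathsf m$ is the law of the total boundary length under $\M$, we obtain
\[
\int b\,\mathsf m(db)\iint_{0<s<u<1}\E^1[\Delta(\cU_{s,u})]\;\psi\big(bs,\,b(u-s),\,b(1-u)\big)\,ds\,du=0 .
\]
The three arguments of $\psi$ determine $(b,s,u)$, and $\psi$ is arbitrary. The proposition follows.
\end{proof}

\section{The unit boundary length disk as a mating of trees}\label{sec:disk}

We now work under $\P^1$. We first collect what Section~\ref{sec:weight} says about the disk, and then prove Theorem~\ref{thm:disk}. Put $w_s=L_{\tau_s}$, which is the quantum length of $\eta_s$. Then $Z_{\tau_s}=w_s+(1-s)e^{i\theta}$. For $s<u$, put
\[
m_{s,u}=\min_{[\tau_s,\tau_u]}L,\qquad z_{s,u}=w_s+(u-s)e^{i\theta},\qquad
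Z^{s,u}=\big(Z_{\tau_s+t}-(1-u)e^{i\theta}\big)_{0\le t\le\tau_u-\tau_s}.
\]
The path $Z^{s,u}$ runs from $z_{s,u}$ to the real point $w_u$.

\begin{lemma}\label{lem:ae}
The following hold for Lebesgue-a.e.\ $0<r<s<u<1$.
\begin{enumerate}[(a)]
\item Almost surely $w_s<\infty$.
\item Almost surely $Z$ is continuous on $[\tau_s,\tau_u]$, and its increments there determine $\cU_{s,u}$.
\item Let $m=m_{r,s}$ and $E_r=\{m_{s,u}>m\}$. Conditionally on $E_r$ and on $(w_s-m,w_u-m)$, the path $Z^{s,u}-m$ has law $\Q_{z_{s,u}-m,\,w_u-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under $\ol\M$, the part of $\eta_0$ in $\{|z|\le1\}$ has finite length by (Q4) and Lemma~\ref{lem:uniform}(b). By (S2) and Lemma~\ref{lem:uniform}(c), so does the part in $\{|z|\ge1\}$. Now use (Q2).

(b) These properties hold a.s.\ on the wedge by Lemma~\ref{lem:cell}. Apply Proposition~\ref{prop:transfer} to the indicator of the exceptional set of cells, after scaling to $\ell=1$.

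(c) The assertion concerns only the increments of $Z$ on $[\tau_r,\tau_u]$, and it is invariant under Brownian scaling. Suppose first that these increments are Brownian, as they are on the wedge. Condition on the increments up to $\tau_s$. By the strong Markov property, $Z^{s,u}-m$ is a Brownian motion run until $R=0$, and $E_r$ is the event that it exits $\cC$ through that side. Given also $E_r$ and $w_u-m$, its law is thus $\Q_{z_{s,u}-m,\,w_u-m}$. On $E_r$, the interface lengths~\eqref{eq:l12} of the cell $\cU_{r,u}$ are $l_1=w_r-m$ and $l_2=w_u-m$, and we have already conditioned on both. Hence, in the Brownian case,
\[
\Delta=\one_{E_r}\,\big(F(Z^{s,u}-m)-\Q_{z_{s,u}-m,\,w_u-m}[F]\big)\,\psi(w_s-m,w_u-m)
\]
has conditional mean zero given $(l_1,l_2)$, for all bounded measurable $F$ and $\psi$.

Fix the ratio $(s-r)/(u-r)$, and evaluate $\Delta$ after rescaling the cell so that $u-r=1$. Assertion (c) is equivalent to $\E^1[\Delta]=0$ for a countable family of pairs $(F,\psi)$. By Proposition~\ref{prop:transfer} it holds for a.e.\ $(r,u)$. Fubini's theorem, applied to the ratio, completes the proof.
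\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Fix a countable dense subset of $(0,1)$ such that Lemma~\ref{lem:ae} holds for all increasing triples from it. Almost every i.i.d.\ uniform sequence provides one. Below, $r,s,u$ range over this set. We have $\tau_s\downarrow0$ as $s\downarrow0$ and $\tau_u\uparrow T$ as $u\uparrow1$. So $Z$ is finite and continuous on $(0,T)$.

\medskip\noindent\textbf{Step 1: the minimum of $L$.}
By~\eqref{eq:l12}, $m_{s,u}$ is the quantum length of the common part of $\eta_s$ and $\eta_u$. This length is positive, so $L>0$ on $(0,T)$. As $s\downarrow0$, the curve $\eta_s\subset\eta'((0,\tau_s])$ leaves every compact set, while $\eta_u$ has finite length. The same holds with the roles exchanged as $u\uparrow1$. Hence a.s.
\begin{equation}\label{eq:min}
\lim_{s\downarrow0}m_{s,u}=0,\qquad\lim_{u\uparrow1}m_{s,u}=0 .
\end{equation}

\medskip\noindent\textbf{Step 2: the path between two boundary points.}
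Let $F$ be a bounded measurable function of the increments of $Z$ from time $\tau_s$ until $R$ has decreased by $d<u-s$. Let $\psi$ be bounded and continuous. By Lemma~\ref{lem:ae}(c), with $m=m_{r,s}$,
\[
\E^1\big[\one_{E_r}\big(F-\Q_{z_{s,u}-m,\,w_u-m}[F]\big)\,\psi(w_s-m,w_u-m)\big]=0 .
\]
As $r\downarrow0$, Step 1 gives $m\to0$ and $\one_{E_r}\to1$ a.s. By Lemma~\ref{lem:cont} and bounded convergence,
\begin{equation}\label{eq:bridge}
\E^1\big[F\,\psi(w_s,w_u)\big]=\E^1\big[\Q_{z_{s,u},w_u}[F]\,\psi(w_s,w_u)\big].
\end{equation}
Letting $d\uparrow u-s$, we see that the conditional law of $Z^{s,u}$ given $(w_s,w_u)$ is $\Q_{z_{s,u},w_u}$.

\medskip\noindent\textbf{Step 3: the endpoints.}
Let $0<\eps\le u-s$, and take $\delta=\delta(\eps)$ from Lemma~\ref{lem:away}. By Step 2,
\[
\P^1[w_s\ge\eps,\ w_u\ge\eps]\le2\,\P^1[m_{s,u}>\delta].
\]
Fix $s$ and let $u\uparrow1$. The right side tends to $0$ by~\eqref{eq:min}. So for any $\eps'\ge\eps$,
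\[
\limsup_{u\uparrow1}\P^1[w_u\ge\eps']\le\P^1[w_s<\eps].
\]
Since $w_s>0$ a.s., letting $\eps\downarrow0$ shows that $w_u\to0$ in probability as $u\uparrow1$. The same argument with $u$ fixed shows that $w_s\to0$ in probability as $s\downarrow0$.

\medskip\noindent\textbf{Step 4: the law of $Z$.}
In~\eqref{eq:bridge}, take $\psi$ to depend only on $w_s$, and let $u\uparrow1$. Then $z_{s,u}\to Z_{\tau_s}$, and $w_u\to0$ in probability. Lemma~\ref{lem:cont} gives
\[
\E^1\big[F\,\psi(w_s)\big]=\E^1\big[\Q_{Z_{\tau_s},0}[F]\,\psi(w_s)\big]\qquad\text{for every }d<1-s .
\]
Letting $d\uparrow1-s$, we find that the conditional law of $Z|_{[\tau_s,T)}$ given $Z_{\tau_s}$ is $\Q_{Z_{\tau_s},0}$. In particular $Z_t\to0$ as $t\uparrow T$. Set $Z_t=0$ for $t\ge T$.

Now let $s\downarrow0$. By Step 3, $Z_{\tau_s}\to e^{i\theta}$ in probability. So by Lemma~\ref{lem:start}, the law of $Z_{\tau_s+\cdot}$ converges to $\Q_{e^{i\theta},0}$. On the other hand, $Z_{\tau_s+t}\to Z_t$ a.s.\ for every $t>0$. Therefore $Z$ has law $\Q_{e^{i\theta},0}$, and $T$ is its lifetime.

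\medskip\noindent\textbf{Step 5: $Z$ determines the surface.}
The time $\tau_s$ is the first time at which $R=1-s$. By Lemma~\ref{lem:ae}(b), $Z$ determines every cell $\cU_{s,u}$. Lemma~\ref{lem:exhaust} completes the proof.
\end{proof}

\end{document}
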